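# Sampling from polytopes without isotropic rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform sampling from a polytope with $m$ facets in $\mathbb R^n$, given by a membership oracle and in arbitrary position. We show that $\tilde O(\log m)$ independent warm starts and $\tilde O(n^2\log m)$ queries suffice. Quadratic bounds were previously known for bodies in near-isotropic position, and reaching that position takes $\tilde\Omega(n^3)$ queries even when $m$ is polynomial in $n$. As a consequence, every centrally symmetric polytope can be sampled with no warm start in $\tilde O(n^{7/3}\log m)$ queries. The algorithm never estimates the covariance. It learns a preconditioner from the facet normals along polylogarithmically many trajectories, none of which has to mix. The analysis combines a reverse Cramér–Rao inequality with a compression argument for the noise that drives the walk.

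## 1 Introduction

Uniform sampling from a convex body is the basic subroutine of high-dimensional integration and volume computation. For a body in isotropic position, its cost from a warm start is well understood. Chen and Eldan [CE22] proved that hit-and-run mixes in $\tilde O(n^2)$ steps, as the ball walk does. The dependence on warmness and accuracy has since been made logarithmic [KV26, Zha26].

Isotropy, however, is an expensive hypothesis. The usual way to obtain it is to estimate the mean and covariance from about $n$ samples. Liu, Peng, Stepin and Tang [LPST26] showed that isotropic rounding has membership query complexity $\tilde\Theta(n^3)$, and their hard instances are polytopes with polynomially many facets. Preparing the body thus costs $n$ times more than sampling from it. We show that for polytopes this preparation can be skipped.

**Theorem 1 (main theorem, informal).** *Let $K\subset\mathbb R^n$ be a polytope with at most quasi-polynomially many facets, in any position. Given polylogarithmically many independent warm starts, one can sample uniformly from $K$ with $\tilde O(n^2)$ membership queries. If $K=-K$, then $\tilde O(n^{7/3})$ queries suffice with no warm start.*

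Theorems 2 and 3 below are the precise statements. There are two main contributions.

First, we remove the dependence on the shape of the body. If $K$ contains a unit ball and its covariance has operator norm $\Lambda$, the sampler of [LPST26] uses $\tilde O(n^2\sqrt\Lambda)$ queries from a warm start. For a symmetric body in John position, the available estimate $\Lambda\le n$ gives the exponent $5/2$. The known cold-start bound for well-rounded bodies has the same exponent. For polytopes we obtain $2$ from warm starts, and $7/3$ from a cold start in the symmetric case.

Second, we show how to precondition with far fewer than $n$ samples. The budget of $n^2$ queries pays for about one independent point, but also for about $n$ facet normals. When taken from one trajectory, these normals are strongly dependent. We prove that they nevertheless detect the directions in which the steps are too long, and that they do not slow the walk in directions where it needs to move.

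**Remark.** The result falls short of arbitrary convex bodies: when $\log m$ is of order $n$, the bound returns to $\tilde O(n^3)$. It also uses several independent warm starts and depends polynomially on their warmness. Whether every convex body can be sampled from a cold start with $\tilde O(n^2)$ queries is not settled here.

### 1.1 Related work

Jia, Laddha, Lee and Vempala [JLLV21] round a body by repeatedly stretching directions of small estimated variance. In [LPST26] this is combined with a kinetic sampler. Our scheme also proceeds by doubling, but uses normals in place of sample covariances. Vempala [Vem26] proved that sampling from a cold start needs $\tilde\Omega(n^2)$ queries, already for symmetric parallelepipeds.

Titsias [Tit23] proposed the inverse Fisher information as a preconditioner for Langevin algorithms, and Hird, Maire and Negrea [HMN26] bounded the cost of learning it from MCMC samples. For a convex body, this matrix corresponds to the ellipsoid of Lutwak, Yang and Zhang [LYZ02].

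Our reverse Cramér–Rao inequality rests on the tensor estimate in OpenAI's proof of the logarithmic Brunn–Minkowski inequality [OAI26, Lemma 6.1]. See [HZ26] for another derivation of the estimate and [LSX26] for centered bodies. The estimate and the duality argument in which it is used are not new, and we reprove them in the form we need.

The final sampler is In-and-Out [KVZ24], run on an epigraph as in [KV25]. Its cost is controlled through volume growth, as in [VW26]. The cold start uses Gaussian cooling [CV18] and an ensemble of points that are updated one at a time [GW10].

### 1.2 Formal statement of the problem and results

**Target distribution.** Let $K\subset\mathbb R^n$ be a polytope with at most $m$ facets that contains a unit ball and has diameter at most $R$. Let $\mu$ be the uniform distribution on $K$.

**Oracle model.** The algorithm knows $n,m,R$ and may ask whether a point belongs to $K$. It is not given the facets. We count queries; the remaining work is a polynomial amount of real arithmetic.

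**Warm start.** A law $\nu$ is *$M$-warm* for $\mu$ if $\nu\le M\mu$. The number $M$ is known to the algorithm.

**Logarithmic factors.** For an error tolerance $\epsilon\in(0,1/2)$, put
$$\ell=1+\log\big(nRM\log(3m)/\epsilon\big),\qquad k=\ell+\log m .$$
The notation $\tilde O$ hides powers of $\ell$.

**Theorem 2.** *There are a universal constant $C$ and an algorithm with the following property. It draws $O(\log m+\ell^3)$ independent points from an $M$-warm law, makes*
$$\tilde O\big(M^C n^2\log m\big)$$
*membership queries in expectation, and outputs a point whose law is within total variation distance $\epsilon$ of $\mu$.*

All but one of the points are spent on preprocessing. This produces a reversible chain with relaxation time $\tilde O(M^Cn^2\log m)$ and $O(1)$ expected queries per step at stationarity, which can be run on for further samples.

**Theorem 3.** *If $K=-K$, then a point within total variation distance $\epsilon$ of $\mu$ can be generated with no warm start, using $\tilde O(n^{7/3}\log m)$ membership queries in expectation.*

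## 2 Preliminaries

### 2.1 Logconcavity and concentration

We use the following known facts.

* **(F1)** A logconcave law has Poincaré constant $C_P\le C\|\mathrm{Cov}\|$ [BKL26]. If $X\sim e^{-V}$ on $\mathbb R^n$ with $V$ convex, then $\mathrm{Var}\,V(X)\le n$ [Ngu14].
* **(F2)** If $V-\frac t2|x|^2$ is convex, then $\mathrm{Cov}\,X\preceq t^{-1}I$, and $1$-Lipschitz functions of $X$ are subgaussian with variance proxy $1/t$.
* **(F3)** A nonnegative logconcave variable $Y$ satisfies $\mathbb P(Y\le\delta\,\mathbb EY)\le C\delta$.
* **(F4)** Let $Y_i$ be adapted $n\times n$ matrices with $0\preceq Y_i\preceq bI$ and $\sum\mathbb E_{i-1}Y_i\preceq aI$. Then $\|\sum Y_i\|\le C(a+bu)$ with probability at least $1-ne^{-u}$ [Tro11].
* **(F5)** If $\mathbb Ee^{\langle v,F\rangle}\le e^{\sigma^2|v|^2/2}$ for all $v$, and $\|\Theta\|\le1$, then $|\Theta F|^2\le\sigma^2(2\|\Theta\|_{HS}^2+3u)$ with probability at least $1-e^{-u}$ [HKZ12].
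* **(F6)** If $B=\sum v_iv_i^\top$ with $v_i\in\mathbb R^n$, there are weights $s_i\ge0$, at most $Cn$ of them nonzero, with $B\preceq\sum s_iv_iv_i^\top\preceq2B$ [BSS12].

### 2.2 Definitions related to the polytope

Suppose that $0$ is interior to $K$, and write the gauge of $K$ as $\|x\|_K=\max_j\langle a_j,x\rangle$. We work with the densities
$$\pi=\pi_t\propto e^{-V},\qquad V(x)=n\|x\|_K+\tfrac t2|x|^2,\qquad 0\le t\le1 .$$
For $\kappa\ge1$, we call $\pi$ *$\kappa$-admissible* if

* $t=0$ or $K=-K$;
* $K$ lies between centered balls of radii $e^{-O(\ell)}$ and $e^{O(\ell)}$;
* $\mathbb E_\pi|\langle a_j,X\rangle|\le\kappa$ for all $j$.

We will always have $\kappa=O(M)$. Write
$$g(x)=n\nabla\|x\|_K,\qquad A=\mathrm{Cov}(\pi),\qquad J=\mathbb E_\pi\nabla V\nabla V^\top .$$
Almost everywhere, $g$ takes one of the values $na_j$. For admissible $\pi$ we have $\mathbb Eg=-t\,\mathbb EX=0$, and the eigenvalues of $A$ lie between $e^{-O(\ell)}$ and $e^{O(\ell)}$. Also $\mathbb E\|X\|_K\le1$, because $\mathbb E\langle\nabla V,X\rangle=n$.

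The *lift* $\tilde\pi$ has density proportional to $e^{-s}$ on $\mathcal K=\{(x,s):V(x)\le s\}$. Its first marginal is $\pi$, and membership in $\mathcal K$ costs one query to $K$.

A *preconditioner* is a matrix $G\succ0$, and our chains take steps with covariance proportional to $G^{-1}$. We measure its quality by
$$\lambda(G)=\|A^{1/2}GA^{1/2}\|,\qquad T(G)=\mathrm{tr}(G^{-1}A^{-1}).$$
The first is large when the steps are too short in some direction. The second is large when they are too long on average. By *$G$-coordinates* we mean the coordinates $G^{1/2}x$.

### 2.3 Definitions regarding Markov chains

**Metropolis chain.** From $x$, propose $x+\xi$ with $\xi\sim\mathcal N(0,hG^{-1})$, and accept with probability $\min\{1,e^{V(x)-V(x+\xi)}\}$. This chain is reversible for $\pi$, so it preserves $M$-warmness.

**Proximal sampler.** For a target $\nu$, add standard Gaussian noise to the current point. Then resample the point from $\nu$ conditioned on this noisy observation. The chain is reversible, and it contracts mean-zero functions in $L^2(\nu)$ by the factor $(1+1/C_P(\nu))^{-1}$ [CCSW22, KVZ24, KV25].

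### 2.4 Other notation

The letters $c,C$ denote positive constants that may change from line to line. An event holds *with high probability* (w.h.p.) if it fails with probability at most $e^{-C_0\ell}$. The constant $C_0$ can be made as large as we like by adjusting the constants in the algorithm. Every procedure below has worst-case cost $e^{O(\ell)}$, so these failures do not affect expected costs. Appendix A explains how values and derivatives of the gauge are computed.

## 3 Proof of the main theorem

We look for a preconditioner with $\lambda(G)=\tilde O(1)$ and $T(G)=\tilde O(nk)$. We start with very short steps and alternate two operations. One doubles the step covariance. The other shortens the steps along the normals seen by a Metropolis trajectory. Two things must be shown:

1. Shortening does not undo the doubling in a direction where the steps are still too short.
2. Shortening brings $T(G)$ back down after each doubling.

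The first follows from a reverse form of the Cramér–Rao inequality $J\succeq A^{-1}$.

**Lemma 4.** *If $\pi$ is $\kappa$-admissible, then $\mathbb E_\pi gg^\top\preceq3\kappa nA^{-1}$ and $J\preceq8\kappa nA^{-1}$.*

For the second, fix a large constant $C_*$ and set $T_0=C_*M^2\ell nk$. Let $N$ be the least power of two above $C_*\kappa M^4nT_0$, and let $h=1/N$. Run the Metropolis chain $X_0,\dots,X_N$ from an $M$-warm start. In $G$-coordinates, define
$$B=\frac1{nN}\sum_{i=1}^Ng(X_i)g(X_i)^\top .$$
Let $\phi(x)=x/(1+x)$. This function is operator monotone, and $\phi(2x+a)\le2\phi(x)+a$. Hence, for positive semidefinite matrices,
$$B_1\preceq2B_2+aI\quad\Longrightarrow\quad\phi(B_1)\preceq2\phi(B_2)+aI.\tag{1}$$

**Lemma 5.** *There is a universal $\gamma>0$ such that the following holds for $C_*$ large. If $\pi$ is $\kappa$-admissible, $G\succeq tI$ and $T_0\le T(G)\le2T_0$, then with probability at least $3/4$, in $G$-coordinates,*
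$$\mathrm{tr}\big(A^{-1}\phi(B)\big)\ge\gamma\,T(G)/\ell .$$

A normal costs $\tilde O(n)$ queries, so we cannot afford all $N$ of them. A subsample is enough.

**Lemma 6.** *Let $\alpha=c/\ell$. Using $\tilde O(N+n\,\mathrm{tr}B)$ queries in expectation, one can compute $\hat B\succeq0$ such that w.h.p.*
$$\tfrac12B-\alpha I\preceq\hat B\preceq2B+\alpha I .$$

The last lemma says that a bound on $T(G)$ can replace the usual assumption that the body contains a ball.

**Lemma 7.** *Let $\pi$ be $\kappa$-admissible, $T(G)\le T_0$ and $\lambda(G)\le\Lambda$ with $\Lambda\ge1$. Let $N_*=e^{C\ell}$. There is a chain, reversible for $\tilde\pi$, that contracts mean-zero functions in $L^2$ by the factor $1-c/(\ell\kappa nT_0\Lambda)$. If a step is aborted after $N_*$ queries, then at stationarity it uses $O(1)$ queries in expectation and aborts with probability $O(1/N_*)$.*

An abort ends the whole algorithm. We first choose $N_*$ so that this has total probability at most $\epsilon/4$, and then choose $C_0$.

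**Proposition 8.** *Let $\pi$ be $\kappa$-admissible. From $O(\ell^3)$ independent $M$-warm points and $\tilde O(\kappa M^6n^2k)$ expected queries, one can compute $G$ such that w.h.p.*
$$T(G)\le T_0,\qquad\lambda(G)\le\Lambda:=C\kappa M\ell .$$

*Proof.* Start with $G=e^{C\ell}I$, so that $T(G)\le T_0$ and $\lambda(G)\le e^{O(\ell)}$. Choose, in this order, $\varrho=c/\ell$, $Q=C\ell/\varrho$ and $\alpha=c'/\ell$. Run $O(\ell)$ phases of the following form.

1. Replace $G$ by $G/2+tI$.
2. Repeat $Q$ times: run the Metropolis chain from a fresh warm point, compute $\hat B$, and replace $G$ by $G^{1/2}\big(I+\varrho\,\phi(\hat B)\big)G^{1/2}$.

*The bound on $T$.* Step 1 at most doubles $T$ and ensures $G\succeq tI$. The updates in Step 2 increase $G$ and hence decrease $T$. While $T>T_0$, Lemmas 5 and 6 and (1) give, with conditional probability at least $1/2$,
$$\mathrm{tr}\big(A^{-1}\phi(\hat B)\big)\ge\frac{\gamma T}{2\ell}-\alpha T\ge\frac{\gamma T}{4\ell}.$$
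Since $(I+\varrho\phi(\hat B))^{-1}\preceq I-\frac\varrho2\phi(\hat B)$, such an update multiplies $T$ by at most $1-\gamma\varrho/(8\ell)$. By a Chernoff bound, $T\le T_0$ again at the end of the phase, w.h.p.

*The bound on $\lambda$.* Let $\bar\lambda$ be the larger of $\Lambda$ and the value of $\lambda$ at the start of the phase. After Step 1 we have $\lambda\le\bar\lambda/2+1$, by (F2). By (1), each update adds at most $\varrho(2Y+\alpha G)$ to $G$, where $Y=G^{1/2}\phi(B)G^{1/2}$.

We have $Y\preceq G$. The starting point is independent of $G$ and $\phi(B)\preceq B$, so Lemma 4 gives
$$\mathbb E[Y\mid\text{past}]\preceq3\kappa MA^{-1}.$$
Stop the phase if $\lambda$ exceeds $\bar\lambda$, and apply (F4) to the matrices $A^{1/2}YA^{1/2}$. W.h.p., up to and including the stopping time,
$$\lambda\le\frac{\bar\lambda}2+1+C\varrho\big(Q\kappa M+\ell\bar\lambda\big)+\alpha\varrho Q\bar\lambda\le\frac34\bar\lambda .$$
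Thus the phase is never stopped, and after $O(\ell)$ phases $\lambda\le\Lambda$.

*The cost.* There are $O(\ell^3)$ trajectories, each with $\mathbb E\,\mathrm{tr}B\le6\kappa MT_0$. Lemma 6 gives the stated bound. ∎

*Proof of Theorem 2.* Let $s_j(x)$ be the distance from $x\in K$ to the hyperplane of facet $j$, and let $\bar s_j=\mathbb E_\mu s_j$. Since $K$ contains a unit ball, $\bar s_j\ge c/n$. By (F3), a warm point has $s_j\ge c\bar s_j/M$ with probability at least $1/2$. So the average $z$ of $Ck$ warm points satisfies, w.h.p.,
$$s_j(z)\ge c\,\bar s_j/M\quad\text{for all }j.$$
Move the origin to $z$. Then $\langle a_j,x\rangle=1-s_j(x)/s_j(z)$, and $\mathbb E_\mu|\langle a_j,X\rangle|\le CM$.

The map $(u,s)\mapsto(su/n,s)$ carries $\mu\otimes\mathrm{Gamma}(n+1)$ bijectively to $\tilde\pi_0$. Therefore $\pi_0$ is $O(M)$-admissible, and warm points for $\mu$ yield warm points for $\tilde\pi_0$.

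Compute $G$ by Proposition 8. From one more warm point, run the chain of Lemma 7 for $C\ell^2\kappa nT_0\Lambda$ steps. Each step costs $O(M)$ queries in expectation. If the final state is $(x,s)$, output $nx/s$. ∎

**Overview of the rest of the proof.** Section 4 proves Lemma 4 and Section 5 proves Lemma 5. Section 6 proves Lemma 7 and Theorem 3. Lemma 6 is proved in Appendix A.

## 4 The reverse Cramér–Rao inequality

### 4.1 Moment coordinates and the tensor estimate

In this subsection $\nu=e^{-V}$ is any centered law that is *regular*: $V$ is smooth and $H=\nabla^2V$ lies between two positive multiples of $I$. There is then a smooth convex $\psi$ such that $y\mapsto x=\nabla\psi(y)$ is a diffeomorphism pushing $e^{-\psi}$ to $\nu$. The matrix $\tau=\nabla^2\psi$ also lies between two positive multiples of $I$. See [CK15] and [Mil26, Section 2].

We sum over repeated indices. Write $\partial_i=\partial/\partial x_i$ and $D_i=\partial/\partial y_i=\tau_{ij}\partial_j$. Primes and subscripts denote $x$-derivatives, except that $\psi_{ijr}=D_iD_jD_r\psi$. The adjoint of $D_i$ in $L^2(\nu)$ is $D_i^*=x_i-D_i$, and $[D_i,D_j^*]=\tau_{ij}$. Put
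$$Lu=-D_r^*u_r=\mathrm{tr}(\tau u'')-\langle x,\nabla u\rangle,\qquad\text{so that}\qquad\mathbb E[fLu]=-\mathbb E[f_i\,D_iu].$$
For $w\in C_c^\infty$, Bochner's formula in the two coordinate systems reads
$$\mathbb E(Lw)^2=\mathbb E\,\mathrm{tr}\big[(\tau w'')^2\big]-\mathbb E[wLw]=\mathbb E\,\mathrm{tr}\big[(\tau^{-1}D^2w)^2\big]+\mathbb E\langle HDw,Dw\rangle.\tag{2}$$
Differentiating $\log\det\tau=V(\nabla\psi)-\psi$ twice gives
$$(\tau H\tau)_{ij}=L\tau_{ij}+\tau_{ij}-\mathrm{tr}\big(\tau^{-1}(D_i\tau)\tau^{-1}(D_j\tau)\big).\tag{3}$$
These are identities (3), (4) and (9) of [Mil26], where $L$ has the opposite sign.

**Lemma 9 (tensor estimate, after [OAI26]).** *Let $u\in C_c^\infty$, $w=Lu+u$ and $S=\tau u''\tau$. Then $\mathbb E[U\,Lw]=\mathbb E\,\mathrm{tr}(U''S)$ for every smooth $U$, and*
$$\mathbb E\,\mathrm{tr}(HS\tau^{-1}S)+\mathbb E\langle HDw,Dw\rangle\le\mathbb E(Lw)^2 .$$

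*Proof.* The commutation rule gives
$$D_iw=-D_r^*D_iu_r,\qquad D_jD_iw=-D_r^*D_jD_iu_r-\tau_{jr}D_iu_r.\tag{4}$$
By the first identity, $\mathbb E[U\,Lw]=\mathbb E[D_rU_i\,D_iu_r]=\mathbb E\,\mathrm{tr}(U''S)$.

The integrands below are invariant under linear changes of coordinates. After integrating by parts, we may therefore evaluate them at each point in coordinates where $\tau=I$. In such coordinates, set
$$\Omega_{ijr}=\tfrac12(u_{ia}\psi_{ajr}+u_{ja}\psi_{air}).$$
Let $\mathcal H=\mathbb E\,\mathrm{tr}(HS\tau^{-1}S)$. Pair (3) with $u''\tau u''$ and integrate the term $L\tau$ by parts. This gives
$$\begin{aligned}\mathcal H&=\mathbb E\big[|u''|^2-\psi_{ijr}\,\partial_r(u''\tau u'')_{ij}-\psi_{iab}\psi_{jab}u_{ir}u_{rj}\big]\\&=\mathbb E\big[|u''|^2-2\langle\Omega,u'''\rangle-2|\Omega|^2\big].\end{aligned}$$
Next pair the second identity in (4) with $u_{ij}$. Since $D_jD_iu_r=u_{ijr}+\psi_{ija}u_{ar}$ where $\tau=I$, we get
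$$-\mathbb E\langle u'',D^2w\rangle=\mathbb E\big[|u''|^2+|u'''|^2+\langle\Omega,u'''\rangle\big].$$
Combining the two formulas,
$$\mathcal H=\mathbb E\big[-2\langle u'',D^2w\rangle-|u''|^2-2|\Omega+u'''|^2\big]\le\mathbb E\,\mathrm{tr}\big[(\tau^{-1}D^2w)^2\big].$$
The second form of (2) finishes the proof. ∎

**Lemma 10.** *If $\nu$ is regular with covariance $A$, and $U$ is smooth with bounded Hessian, then*
$$\langle A\,\mathbb E\nabla U,\mathbb E\nabla U\rangle\le\mathbb E\langle H^{-1}\nabla U,\nabla U\rangle+\mathbb E\,\mathrm{tr}(\tau U''H^{-1}U'').$$

*Proof.* The operator $L$ is a weighted Laplacian for a complete metric. So $C_c^\infty$ is a core for all its powers [Che73], and hence for $L(L+1)$. By the first form of (2), the kernels of $L$ and $L+1$ consist of affine functions. Thus every function orthogonal to the affine functions is an $L^2$ limit of functions $Lw$ as in Lemma 9.

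Fix a vector $\theta$, and let $f_\perp$ be the component of $f=\partial_\theta V$ orthogonal to the affine functions. Integration by parts gives $\mathbb Ef=0$, $\mathbb E[fx]=\theta$ and $\mathbb Ef^2=\mathbb E\langle H\theta,\theta\rangle$. Hence
$$\mathbb Ef_\perp^2=\mathbb E\langle H\theta,\theta\rangle-\langle A^{-1}\theta,\theta\rangle .$$
On the other hand, writing $f=(f-U)+U$,
$$\mathbb E[fLw]=-\mathbb E\langle H\theta-\nabla U,Dw\rangle+\mathbb E\,\mathrm{tr}(U''S).$$
Apply Cauchy–Schwarz and Lemma 9, and let $Lw\to f_\perp$. We obtain
$$\mathbb Ef_\perp^2\le\mathbb E\big|H^{-1/2}(H\theta-\nabla U)\big|^2+\mathbb E\,\mathrm{tr}(\tau U''H^{-1}U'').$$
Expand the square, cancel $\mathbb E\langle H\theta,\theta\rangle$, and take $\theta=A\,\mathbb E\nabla U$. ∎

### 4.2 Proof of Lemma 4

**Sums of ridge functions.** Let $Z$ have a regular potential $W+\sum_j\chi_j$, where $W$ is convex, $\chi_j(z)=\chi(\langle v_j,z\rangle)$ and $\chi''>0$ is bounded. Since $H\succeq\sum\chi_j''v_jv_j^\top$, for all numbers $b_j$ we have
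$$\Big|H^{-1/2}\sum b_jv_j\Big|^2\le\sum b_j^2/\chi_j'' .$$
For $U=\sum c_j\chi_j$, this bounds $\langle H^{-1}\nabla U,\nabla U\rangle$ and shows that $U''H^{-1}U''\preceq\sum c_j^2\nabla^2\chi_j$. After centering, $\mathbb EL\chi_j=0$ says that $\mathbb E\,\mathrm{tr}(\tau\nabla^2\chi_j)=\mathbb E\langle\nabla\chi_j,Z-\mathbb EZ\rangle$. Lemma 10 becomes
$$\mathrm{Var}\Big\langle\sum_jc_j\,\mathbb E[\chi_j']\,v_j,\,Z\Big\rangle\le\sum_jc_j^2\,\mathbb E\Big[\frac{\chi_j'^2}{\chi_j''}+\chi_j'\,\langle v_j,Z-\mathbb EZ\rangle\Big].\tag{5}$$

**Exponential walls.** Let $g_j=na_j$ and $q\ge3$. We apply (5) in $\mathbb R^{n+1}$ with
$$z=(x,s),\qquad W=s+\tfrac t2|x|^2,\qquad v_j=q(g_j,-1),\qquad\chi(r)=e^r .$$
To justify this, add $\delta|z|^2$ to $W$ and replace $e^r$ by the function vanishing at $-\infty$ with derivative $b\log(1+e^r/b)$. The potential is then regular, and both $\chi'$ and $\chi'^2/\chi''$ are at most $e^r$. Let $b\to\infty$ and then $\delta\to0$, using dominated convergence.

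Put $V_q(x)=\frac1q\log\sum_je^{q\langle g_j,x\rangle}$ and $\Phi=\sum_j\chi_j=e^{q(V_q(x)-s)}$. A change of variables shows that $X$ has density proportional to $e^{-V_q-t|x|^2/2}$, and that $\Phi\sim\mathrm{Gamma}(1/q)$ is independent of $X$. The ratio $\chi_j/\Phi$ depends only on $X$; call its mean $p_j$. Then
$$\mathbb E\chi_j=p_j/q,\qquad\mathbb E[\chi_j\langle v_j,Z\rangle]=\mathbb E[\chi_j\log\chi_j]\le p_j\,\mathbb E[\Phi\log\Phi]\le0 .$$
So (5) gives
$$\mathrm{Var}\Big(\sum_jc_jp_j(\langle g_j,X\rangle-s)\Big)\le\sum_jc_j^2p_j\Big(\frac1q+\mathbb E[s-\langle g_j,X\rangle]\Big).$$

**The limit $q\to\infty$.** The law of $X$ tends to $\pi$ together with its moments, and $p_j\to\pi(g=g_j)$. The variable $s-V_q(X)=-\frac1q\log\Phi$ tends to a standard exponential, again with its moments. The last bracket therefore tends to
$$1+\mathbb E_\pi\big[n\|X\|_K-\langle g_j,X\rangle\big]\le1+n+\kappa n\le3\kappa n .$$
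Take $c_j=\langle g_j,\theta\rangle$ and write $\mathcal I=\mathbb E_\pi gg^\top$. Since $\mathbb E_\pi g=0$, the coefficient of $s$ tends to zero. We get $\langle A\mathcal I\theta,\mathcal I\theta\rangle\le3\kappa n\langle\mathcal I\theta,\theta\rangle$ for every $\theta$, which means $\mathcal I\preceq3\kappa nA^{-1}$. Finally, $J\preceq2\mathcal I+2t^2A$, and $t^2A\preceq A^{-1}$ by (F2). ∎

## 5 What a single trajectory sees

This section proves Lemma 5. In a direction of small variance the walk hardly moves, so its drift must cancel its Gaussian noise. If the observed normals missed most such directions, then the drift, and with it the noise, could be described by $O(nk)$ bits. The noise has too much entropy for that.

We work in $G$-coordinates. Let $\omega_1\ge\dots\ge\omega_n$ be the eigenvalues of $A^{-1}$. Their sum is $T=T(G)$, and $\sum_{i\le n}1/i\le\ell$. So some $d$ satisfies $d\omega_d\ge T/\ell$. Write $\omega=\omega_d$, and let $\Pi$ be the orthogonal projection onto the top $d$ eigenvectors. As $A^{-1}\succeq\omega\Pi$, it suffices to prove
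$$\mathbb P\big(\mathrm{tr}(\Pi\phi(B))\le\gamma d\big)\le1/4.\tag{6}$$

Put $\eta=\gamma/M$, and let $p$ be a power of two in $[\eta\omega/2,\eta\omega]$. In this section $C$ does not depend on $\gamma$, while $C_\gamma$ may. Choosing $C_*$ large after $\gamma$, and using Lemma 4, we have for any prescribed $C_\gamma$
$$1\le p\le N,\qquad pd\ge C_\gamma nk/\eta,\qquad h\,\mathrm{tr}J\le\eta^4.\tag{7}$$
Divide the $N$ steps into $p$ consecutive blocks of equal length. For vectors $v_1,\dots,v_N$, let $[v_i]\in(\mathbb R^n)^p$ be the list of block sums. Matrices act on such lists block by block.

### 5.1 The drift cancels the noise

Let $\xi_i\sim\mathcal N(0,hI)$ be the $i$-th proposed increment. Let $\mathrm{rej}_i$ and $\mathrm{up}_i$ be the indicators that it is rejected and that $V(X_i)>V(X_{i-1})$. Gaussian integration by parts, applied to the acceptance probability, gives
$$f(x):=-\mathbb E[X_1-X_0\mid X_0=x]=h\,\mathbb E[\nabla V(X_1)\,\mathrm{up}_1\mid X_0=x].\tag{8}$$
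Define
$$Z=[\xi_i],\qquad F=\tfrac12\big[f(X_{i-1})+f(X_i)\big],\qquad\hat F=\big[h\,g(X_i)\,\mathrm{up}_i\big].$$

**Lemma 11.** *For the stationary chain,*
$$\mathbb E|\Pi(F-Z)|^2+\mathbb E|F-\hat F|^2\le C\eta d,\qquad\mathbb Ee^{\langle v,F\rangle}\le e^{C|v|^2/p}\ \text{ for all }v\in(\mathbb R^n)^p.$$

*Proof.* Let $F_0=[f(X_{i-1})]$. The difference $F-F_0$ telescopes in each block, and $\mathbb E|f|^2\le h^2\,\mathrm{tr}J$. So $\mathbb E|F-F_0|^2\le\eta^4$, and we may use $F_0$ in the first claim.

*Comparison with $Z$.* We have
$$Z-F_0=[X_i-X_{i-1}]+[\xi_i\,\mathrm{rej}_i-f(X_{i-1})].$$
After applying $\Pi$, the first list has expected squared norm at most $4p\,\mathrm{tr}(\Pi A)\le4\eta d$. The second list consists of sums of martingale differences. Given $\xi_i=\xi$, the rejection probability is
$$\int(\pi(x)-\pi(x+\xi))_+\,dx\le\mathbb E_\pi|\langle\nabla V,\xi\rangle| .$$
So $\mathbb E\,\mathrm{rej}_i\le\sqrt{h\,\mathrm{tr}J}\le\eta^2$. By Cauchy–Schwarz, the second list contributes at most $N\,\mathbb E[|\Pi\xi_1|^2\mathrm{rej}_1]\le\sqrt3\,\eta d$.

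*Comparison with $\hat F$.* By (8), the vectors $h\nabla V(X_i)\,\mathrm{up}_i-f(X_{i-1})$ are martingale differences. Their total second moment is at most $h\,\mathrm{tr}J\le\eta^4$. In $G$-coordinates, $\nabla V(x)-g(x)=\Gamma x$ with $\Gamma=tG^{-1}\preceq I$. If $t>0$, then $\pi$ is centered and $A\preceq\Gamma^{-1}$. So this term contributes at most $\mathbb E|\Gamma X|^2/p\le n/p\le\eta d$.

*The exponential moment.* We use the forward–backward decomposition of Lyons and Zheng [LZ88]. Write $2F=[\Delta_i]+[\Delta_i']$, where
$$\Delta_i=X_i-X_{i-1}+f(X_{i-1}),\qquad\Delta_i'=X_{i-1}-X_i+f(X_i).$$
The $\Delta_i$ are martingale differences. Since $|\langle u,X_i-X_{i-1}\rangle|\le|\langle u,\xi_i\rangle|$ for every $u$, they are conditionally subgaussian with variance proxy $Ch$. Hence $\mathbb Ee^{\langle v,[\Delta_i]\rangle}\le e^{C|v|^2/p}$. By reversibility, the same holds for $[\Delta_i']$. Cauchy–Schwarz completes the proof. ∎

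### 5.2 Compression: proof of Lemma 5

**Step 1: a small family of matrices.** Sparsify $B$ by (F6). The result is a sum of at most $Cn$ multiples of the matrices $a_ja_j^\top$, each of norm at most $e^{O(\ell)}$. Round each norm up to a multiple of $\gamma/(Cn)$. We obtain a matrix $B'$ with
$$B\preceq B'\preceq2B+\gamma I,$$
which belongs to a deterministic family of size at most $e^{C_\gamma nk}$.

Let $\mathcal B$ consist of the members of this family with $\mathrm{tr}(\Pi\phi(B'))\le3\gamma d$. By (1), the event in (6) implies $B'\in\mathcal B$. For $B'\in\mathcal B$, write
$$\Pi=\Theta+\Psi,\qquad\Theta=\Pi\phi(B'),\qquad\Psi=\Pi(I+B')^{-1}.$$
Both $\Theta$ and $\Psi$ are contractions. Since $\phi(x)^2\le\phi(x)$ and $x/(1+x)^2\le\phi(x)$,
$$\|\Theta\|_{HS}^2\le3\gamma d,\qquad\mathrm{tr}(\Psi B'\Psi^\top)\le3\gamma d.\tag{9}$$

**Step 2: a good event.** The warm start multiplies stationary probabilities and expectations by at most $M$. Apply Markov's inequality to the first part of Lemma 11. Apply (F5) to the second part, with $u=C_\gamma nk$, and take a union bound over $\mathcal B$. Here $\Theta$ acts on $p$ blocks, and $u/p\le\gamma d$ by (7). We find that with probability at least $0.8$,
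$$|\Pi(F-Z)|^2+|F-\hat F|^2+\max_{B'\in\mathcal B}|\Theta F|^2\le C\gamma d .$$
On this event, for every $B'\in\mathcal B$,
$$|\Pi Z-\Psi\hat F|\le|\Pi(Z-F)|+|\Theta F|+|\Psi(F-\hat F)|\le C\sqrt{\gamma d}.\tag{10}$$

**Step 3: a short description of the drift.** We use Maurey's sampling argument [Pis81]. Suppose that the event in (6) occurs, and let $B'$ be the matrix built from $B$. Let $w_i\in(\mathbb R^n)^p$ equal $\Psi g(X_i)\,\mathrm{up}_i$ in the block containing $i$, and zero in the other blocks. Then $\Psi\hat F$ is the average of $w_1,\dots,w_N$. The average of $n$ randomly chosen $w_i$ has expected squared error at most
$$\frac1{nN}\sum_i|w_i|^2\le\mathrm{tr}(\Psi B\Psi^\top)\le3\gamma d,$$
by (9). Such an average is determined by $B'$ and by $n$ pairs, each consisting of a block and either a facet or zero. So $\Psi\hat F$ is within $\sqrt{3\gamma d}$ of a deterministic set $\mathcal V$ with $|\mathcal V|\le e^{C_\gamma nk}$.

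**Step 4: the noise has no short description.** If the events of (6) and Step 2 both occur, then (10) and Step 3 put $\Pi Z$ within squared distance $C\gamma d$ of $\mathcal V$. But $\Pi Z$ is Gaussian in dimension $pd$, with variance $1/p$ in each coordinate. For every fixed $v$,
$$\mathbb P\big(|\Pi Z-v|^2\le C\gamma d\big)\le\mathbb P\big(\chi^2_{pd}\le C\gamma\,pd\big)\le(eC\gamma)^{pd/2}.$$
Fix $\gamma$ so that this is at most $e^{-pd}$. By (7), the union bound over $\mathcal V$ is at most $0.05$. The event in (6) therefore has probability at most $0.2+0.05$. ∎

## 6 Sampling with the learned preconditioner

### 6.1 Proof of Lemma 7

Let $\sigma^2=1/\log N_*$. Run the proximal sampler for $\tilde\pi$ with noise covariance
$$\sigma^2\,\mathrm{diag}\big(G^{-1}/(\kappa nT_0),\,1\big),$$
and use coordinates in which this matrix is the identity. By (F1), the original variable $s$ has variance at most $n+1$. So in the new coordinates $\|\mathrm{Cov}\,\tilde\pi\|\le C\kappa nT_0\Lambda/\sigma^2$. The contraction bound now follows from (F1) and Section 2.3.

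In these coordinates the density of $\tilde\pi$ is $\mathcal Z^{-1}e^{-\langle b,z\rangle}\mathbf 1_{\mathcal K}$, with $|b|=\sigma$. Given the observation $y+b$, we resample by drawing from $\mathcal N(y,I)$ until the draw lies in $\mathcal K$. Let $a(y)$ be the success probability of one draw. At stationarity, $y$ has density at most $\mathcal Z^{-1}e^{-\langle b,y\rangle}a(y)$. So the expected number of draws is at most
$$I_*=\mathcal Z^{-1}\int e^{-\langle b,y\rangle}\min\{1,N_*a(y)\}\,dy,$$
and the abort probability is at most $I_*/N_*$.

By convexity, $a(y)\le e^{-\mathrm{dist}(y,\mathcal K)^2/2}$. Define
$$v(r)=\mathcal Z^{-1}\int_{\mathrm{dist}(y,\mathcal K)\le r}e^{-\langle b,y\rangle}\,dy .$$
This function is logconcave by Prékopa's theorem, and $v(0)=1$. Its derivative at $0$ is the weighted surface area of the graph of $V$, so Lemma 4 gives
$$v'(0)=\sigma\,\mathbb E_\pi\sqrt{1+\frac{\langle G^{-1}\nabla V,\nabla V\rangle}{\kappa nT_0}}\le3\sigma .$$
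Hence $v(r)\le e^{3\sigma r}$. If $D$ is a random variable with $\mathbb P(D>r)=\min\{1,N_*e^{-r^2/2}\}$, then $I_*\le\mathbb Ev(D)\le\mathbb Ee^{3\sigma D}\le C$. ∎

### 6.2 Cold start: proof of Theorem 3

**Step 1: rough rounding.** Start with $G=R^{-2}I$, and let $b=C\sqrt k$. Repeatedly draw $\zeta\sim\mathcal N(0,G^{-1})$. If $\|\zeta\|_K>b$, compute $a=\nabla\|\zeta\|_K$ and add $aa^\top$ to $G$. Stop after $C\ell$ consecutive draws without an update.

W.h.p. every draw satisfies $|\langle a_j,\zeta\rangle|\le b\,|G^{-1/2}a_j|$ for all $j$. Then every update at least doubles $\det G$. As $|a_j|\le1$, there are $O(n\ell)$ updates, at a total cost of $\tilde O(n^2)$ queries.

If some $|G^{-1/2}a_j|$ exceeds $2b$, a draw causes an update with probability at least $1/2$. So at the end all these norms are at most $2b$, w.h.p. By symmetry, $\langle Gx,x\rangle\le O(n\ell)$ on $K$. After a linear map, $K$ therefore lies between the centered balls of radii $1$ and $\rho=C\sqrt{nk\ell}$. Every $\pi_t$ is now $1$-admissible, since $|\langle a_j,x\rangle|\le\|x\|_K$.

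**Step 2: the first ensemble.** Gopi, Lee and Liu [GLL22] sample from a density proportional to $e^{-f-t|x|^2/2}$, with $f$ convex and $L$-Lipschitz, using $\tilde O(1+L^2/t)$ evaluations of $f$ in expectation. Their algorithm needs no warm start and depends polylogarithmically on the total variation error. Apply it to $f=n\|\cdot\|_K$ and $t_0=(k\rho)^{-2/3}$. We obtain $P=C\ell^3$ independent points from $\pi_{t_0}$, up to error $e^{-C_0\ell}$, with $\tilde O(n^2/t_0)$ queries.

**Step 3: one cooling step.** Decrease $t$ by
$$\delta=\frac c{P\ell}\min\{t,\sqrt t/\rho\}.$$
Let $r=\mathbb E_{\pi_t}|X|\le\rho$ and $\beta(x)=|x|-r$. Then
$$\frac{\pi_t(x)}{\pi_{t-\delta}(x)}=e^{-\delta|x|^2/2}\,\mathbb E_{\pi_t}e^{\delta|X|^2/2}\le e^{-\delta r\beta(x)}\,\mathbb E_{\pi_t}e^{\delta r\beta+\delta\beta^2/2}.$$
By (F2), this is at most $e^{1/(2P)}$ w.h.p. under $\pi_t$. So $\pi_t^{\otimes P}$ is within total variation distance $e^{-C_0\ell}$ of a law that is $2$-warm for $\pi^{\otimes P}$, where $\pi=\pi_{t-\delta}$.

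Now update the points in turn. For point $i$, compute $G$ from the other points by Proposition 8 with $M=1$. Then lift point $i$, run the chain of Lemma 7 for $\tilde O(n^2k)$ steps, and project back.

Under $\pi^{\otimes P}$, the matrix $G$ is good w.h.p., and the update costs $\tilde O(n^2k)$ queries in expectation. Under a $2$-warm law, the failure probability and the cost at most double. Given the other points and a good $G$, the update without aborts is within $e^{-C_0\ell}$ of exact resampling as an operator on $L^2(\pi)$.

The joint density is at most $2$. So up to total variation error $O(e^{-C_0\ell})$, the update replaces point $i$ by an exact independent sample. That replacement preserves $2$-warmness. After all $P$ updates, the ensemble has law $\pi^{\otimes P}$ up to negligible error.

**Step 4: conclusion.** After $\tilde O(1+\rho\sqrt{t_0})$ cooling steps we have $t\le\epsilon/(4\rho^2)$. The total variation distance from $\pi_t$ to $\pi_0$ is then at most $\frac t2\mathbb E_{\pi_0}|X|^2\le\epsilon/4$. Lift one point to $(x,s)$ and output $nx/s$. The total cost is
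$$\tilde O\big(n^2/t_0+n^2k\,(1+\rho\sqrt{t_0})\big)=\tilde O\big(n^{7/3}k\big).\qquad∎$$

## Appendix A. Working with a membership oracle

**Values.** At points of norm $e^{O(\ell)}$, bisection gives $\|x\|_K$ to accuracy $e^{-C\ell}$ with $O(\ell)$ queries. Using these values in acceptance probabilities, threshold tests and lifts changes the law of the algorithm by a negligible amount.

**Derivatives.** As in [LSV18], we use finite differences. Let $f$ be convex and $L$-Lipschitz, and let $v$ be a unit vector. Then
$$0\le\frac{f(x+\delta v)-f(x)}\delta-\partial_vf(x)\le\partial_vf(x+\delta v)-\partial_vf(x).$$
If $x$ has density $\nu$, the right side has mean at most $L\delta\int|\nabla\nu|$. We differentiate only at points whose law is warm for a Gaussian or for an admissible density. For these, $L\int|\nabla\nu|\le e^{O(\ell)}$. So w.h.p. a directional derivative is obtained to accuracy $e^{-C\ell}$ with $O(\ell)$ queries, and a gradient with $O(n\ell)$ queries. By a union bound, this holds simultaneously at all points of a trajectory.

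*Proof of Lemma 6.* Write $B=\sum B_i$, where $B_i=g(X_i)g(X_i)^\top/(nN)$. Derivatives along $O(\ell)$ independent Gaussian directions give, w.h.p., numbers $b_i\ge1/N$ with
$$\mathrm{tr}B_i\le b_i\le4\,\mathrm{tr}B_i+2/N .$$
Keep each index $i$ independently with probability $q_i=\min\{1,C\ell b_i/\alpha\}$. Compute $g(X_i)$ for the kept indices, and let $\hat B$ be the sum of their matrices $B_i/q_i$.

Each term with $q_i<1$ has norm at most $\alpha/(C\ell)$. The matrix Bernstein inequality, applied after conjugating by $(B+\alpha I)^{-1/2}$, gives w.h.p.
$$-\tfrac12(B+\alpha I)\preceq\hat B-B\preceq\tfrac12(B+\alpha I).$$
The remaining slack $\alpha I/2$ absorbs the finite-difference errors. The expected number of kept indices is $\tilde O(1+\mathrm{tr}B)$. ∎
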